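\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\modm}{\mathcal{M}}
\newcommand{\fat}{\mathrm{Fat}}

\begin{document}

\title[A short proof of Norbury's theorem]{A short proof of Norbury's theorem on symplectic invariants and the moduli space of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32G15; 30F30; 05A15}

\begin{abstract}
Norbury showed that the genus $g$ Eynard-Orantin symplectic invariant of $xy-y^2=1$ equals the orbifold Euler characteristic of $\modm_g$, and that the multidifferentials of this curve count lattice points in moduli space. We give a short proof of both statements. The recursion kernel of the curve is the Cauchy kernel of the $x$-plane, so the recursion truncates a Laurent series. The result is, term by term, Tutte's recursion for gluing polygons.
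\end{abstract}

\maketitle

\section{Introduction}

The recursion of Eynard and Orantin \cite{EO} starts from a plane curve and produces multidifferentials $\omega^g_n$ on it by taking residues at the zeros of $dx$. One more residue turns $\omega^g_1$ into a number $F^{(g)}$, the symplectic invariant. We recall the definitions in Section~\ref{sec:EO}. This paper concerns the curve $xy-y^2=1$, whose symplectic invariants were identified by Norbury. Our purpose is to give a simpler proof of his theorem.

\begin{theorem}[Norbury \cite{NorStr}] \label{th:symp}
For the curve $xy-y^2=1$ and every $g>1$,
\[ F^{(g)}=\chi(\modm_g), \]
where $\modm_g$ is the moduli space of genus $g$ curves and $\chi$ is the orbifold Euler characteristic.
\end{theorem}

The two sides are linked by a count of branched covers. Let $N_{g,n}(b_1,\dots,b_n)$ be the number of connected genus $g$ covers of the sphere, branched only over $0$, $1$ and $\infty$, which have $n$ labeled poles of orders $b_1,\dots,b_n$, ramification index $2$ at every point over $1$, and index at least $2$ at every point over $0$. Each cover has weight $1/|\Aut|$. Define the formal series
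\[ F^{(g)}_n=\sum_{b_i>0}N_{g,n}(b_1,\dots,b_n)z_1^{b_1}\cdots z_n^{b_n},\qquad \Omega^g_n=d_1\cdots d_nF^{(g)}_n, \]
where $d_i$ is the differential in $z_i$. Parametrise the curve by $x=z+1/z$, $y=z$.

\begin{theorem}[Norbury \cite{NorStr}] \label{th:main}
If $2g-2+n>0$ then $\Omega^g_n$ is the Taylor expansion of $\omega^g_n$ at $z_1=\dots=z_n=0$.
\end{theorem}

Our proof rests on a choice of contour. Up to an elementary factor, the recursion kernel is $1/(x_0-x)$. The residues that define $\omega^g_{n+1}(z_0,\dots,z_n)$ therefore add up to a Cauchy integral over a circle in the $x$-plane, which we take to separate the branch points $\pm2$ from \emph{all} of $x_0,\dots,x_n$. This integral discards the non-negative powers of a Laurent series, and what is left is Tutte's recursion. That proves Theorem~\ref{th:main}, and Theorem~\ref{th:symp} follows from a residue at $z=\infty$.

There are three earlier approaches. The original one \cite{NorStr} takes from \cite{NorCou} a recursion for $N_{g,n}$ and the theorem, proven there with Ehrhart reciprocity, that $N_{g,n}$ is a quasi-polynomial in the $b_i^2$. Quasi-polynomiality continues the generating functions analytically, and the recursion is then transformed into the residue formula. See \cite{CMS,MP} for versions using the Laplace transform.

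The second approach, which is the closest to ours, starts from Tutte's recursion \cite{Tut,WL}. Eynard \cite{Eyn,EynBook} showed that it leads to the residue formula. For the present curve this was worked out by Dumitrescu, Mulase, Safnuk and Sorkin \cite{DMSS}, and the passage from polygon gluings to $N_{g,n}$ was made combinatorial by Andersen, Chekhov, Norbury and Penner \cite{ACNP}. In this approach one sums the recursion to a functional equation, transfers it to the curve, and controls its poles, including those at $z=z_j^{\pm1}$. A bijective form of the topological recursion for maps has recently been given in \cite{BGM}.

The third approach calculates $F^{(g)}=B_{2g}/(2g(2g-2))$ and compares it with the formula of Harer and Zagier \cite{HZ}. Iwaki, Koike and Takei \cite{IKT} do this with a quantum curve, its Voros coefficient and variational formulae. Hock \cite{Hoc} does it with the $x$-$y$ duality theorem.

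The proof below needs no recursion for $N_{g,n}$, no quasi-polynomiality and no prior analytic continuation of a counting series. The poles at $z_j^{\pm1}$ lie outside the contour and are never examined. The cases $(g,n)=(0,3)$ and $(1,1)$ need no separate calculation. We use no general theorem about Eynard-Orantin invariants, not even their symmetry, and we do not use the Harer-Zagier formula. Besides the dictionary between covers and maps, we quote only the two classical facts (\ref{eq:chi}) about moduli space, on which \cite{NorStr} also relies.

The saving lies in the comparison of the two recursions. The combinatorial Lemmas~\ref{th:tutte} and~\ref{th:prune} are known, and we include their short proofs. The final residue is adapted from \cite{NorCou,NorStr}. Writing Tutte's recursion as an integral around the cut is standard for matrix models \cite{ACKM,Eyn}, and our argument can be viewed as running Eynard's derivation backwards.

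Section~\ref{sec:back} fixes definitions. We prove Theorem~\ref{th:main} in Section~\ref{sec:rec} and Theorem~\ref{th:symp} in Section~\ref{sec:eval}. Section~\ref{sec:ex} illustrates the argument in genus $1$ and $2$.

\section{Background} \label{sec:back}

We first describe the counting problem in terms of maps, and then write out the Eynard-Orantin recursion for our curve.

\subsection{Maps and lattice points.}

A \emph{map} of type $(g,n)$ is a connected graph with at least one edge, embedded in a closed oriented surface of genus $g$ so that its complement consists of $n$ labeled discs, the \emph{faces}. Loops and multiple edges are allowed. An edge has two sides, and the \emph{perimeter} of a face is the number of sides around it. Isomorphisms preserve the orientation and the labels, and are identified when they agree on sides. Let $M_{g,n}(b_1,\dots,b_n)$ count the maps with perimeters $b_1,\dots,b_n$, with weight $1/|\Aut|$.

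A cover $\pi$ as in the introduction is equivalent to the map $\pi^{-1}[0,1]$. Its vertices are the points over $0$, with valence equal to the ramification index, and its perimeters are the orders of the poles. Thus $N_{g,n}$ is the contribution to $M_{g,n}$ of the \emph{pruned} maps, those with no vertex of valence $1$.

A \emph{fatgraph} is a map whose valences are all at least $3$. Fatgraphs of type $(g,n)$ form a finite set $\fat_{g,n}$, and we write $E(\Gamma)$ for the number of edges of $\Gamma$. Call $(g,n)$ \emph{stable} if $2g-2+n>0$. Erasing the vertices of valence $2$ identifies a pruned map of stable type with a fatgraph whose edges have positive integer lengths. These are the lattice points in the decomposition of $\modm_{g,n}\times\br_+^n$ into cells $\br_+^{E(\Gamma)}/\Aut\Gamma$.

For $g>1$ we have
\begin{equation} \label{eq:chi}
\chi(\modm_{g,1})=\sum_{\Gamma\in\fat_{g,1}}\frac{(-1)^{E(\Gamma)-1}}{|\Aut\Gamma|},\qquad \chi(\modm_{g,1})=(2-2g)\chi(\modm_g).
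\end{equation}
The first equation comes from the cell decomposition, and the second from the fibration $\modm_{g,1}\to\modm_g$ with fibre a genus $g$ surface. See \cite{Har,HZ,Pen}.

\subsection{Eynard-Orantin invariants.} \label{sec:EO}

The zeros of $dx$ are $z=\pm1$, and $z\mapsto1/z$ exchanges the two sheets of $x$. Throughout, $x_i=x(z_i)$, $S=\{1,\dots,n\}$, $z_I=(z_i)_{i\in I}$ and $dx_S=dx_1\cdots dx_n$. Terms of negative genus are zero. Put
\[ \omega^0_2(z_1,z_2)=\frac{dz_1dz_2}{(z_1-z_2)^2},\qquad K(z_0,z)=\frac{-\int_{1/z}^z\omega^0_2(z_0,\cdot)}{2\,(y(z)-y(1/z))\,dx(z)}. \]
For $(g,n+1)$ stable, define
\begin{equation} \label{eq:EO}
\omega^g_{n+1}(z_0,z_S)=\sum_{\alpha=\pm1}\Res_{z=\alpha}K(z_0,z)\,\Theta,
\end{equation}
where
\[ \Theta=\omega^{g-1}_{n+2}(z,1/z,z_S)+\sideset{}{'}\sum_{\substack{g_1+g_2=g\\ I\sqcup J=S}}\omega^{g_1}_{|I|+1}(z,z_I)\,\omega^{g_2}_{|J|+1}(1/z,z_J). \]
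A prime on a sum means that the two terms with a factor of type $(0,1)$ are left out. For $g>1$ the symplectic invariant is defined by
\begin{equation} \label{eq:Fg}
(2g-2)F^{(g)}=\sum_{\alpha=\pm1}\Res_{z=\alpha}\Phi\,\omega^g_1,
\end{equation}
where $\Phi$ is a local primitive of $y\,dx=(z-1/z)dz$. The signs are those of \cite{NorStr}.

\section{Recursion} \label{sec:rec}

Fix $n$ oriented polygons with $b_1,\dots,b_n$ sides. Let $G_{g,n}(b_1,\dots,b_n)$ be the number of pairings of their sides that glue them into a connected oriented surface of genus $g$. Rotations of the polygons act on these pairings. The orbits are the maps and the stabilisers are their automorphism groups, so
\begin{equation} \label{eq:GM}
G_{g,n}(b_1,\dots,b_n)=b_1\cdots b_n\,M_{g,n}(b_1,\dots,b_n),\qquad b_i>0.
\end{equation}
We regard a polygon with no sides as a sphere. Thus $G_{0,1}(0)=1$, and $G_{g,n}$ vanishes in every other case where some $b_i=0$. Define
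\[ W^g_n(x_1,\dots,x_n)=\sum_{b_i\geq0}G_{g,n}(b_1,\dots,b_n)\prod_{i=1}^nx_i^{-b_i-1} \]
and, for $(g,n+1)$ stable,
\begin{multline} \label{eq:Q}
Q(x)=W^{g-1}_{n+2}(x,x,x_S)+\sideset{}{'}\sum_{\substack{g_1+g_2=g\\ I\sqcup J=S}}W^{g_1}_{|I|+1}(x,x_I)\,W^{g_2}_{|J|+1}(x,x_J)\\
+\sum_{j=1}^n\frac{W^g_n(x,x_{S\setminus j})}{(x-x_j)^2}.
\end{multline}
Here $(x-x_j)^{-2}$ is expanded as $\sum_{b>0}b\,x^{b-1}x_j^{-b-1}$. We write $[Q]_-$ for the part of $Q$ that contains only negative powers of $x$. Series in $z$ and series in $1/x$ are identified through $1/x=z/(1+z^2)$.

The first lemma is the recursion of Tutte \cite{Tut} and Walsh and Lehman \cite{WL}.

\begin{lemma} \label{th:tutte}
We have $W^0_1(x)=z$ and, for $(g,n+1)$ stable,
\[ (1/z-z)\,W^g_{n+1}(x,x_S)=[Q]_-(x). \]
\end{lemma}

\begin{proof}
For $g,n\geq0$ and positive $a,b_1,\dots,b_n$ we claim that
\begin{multline*}
G_{g,n+1}(a,b_S)=\sum_{j=1}^nb_j\,G_{g,n}(a+b_j-2,b_{S\setminus j})\\
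+\sum_{\substack{p+q=a-2\\ p,q\geq0}}\Bigl[G_{g-1,n+2}(p,q,b_S)+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=S}}G_{g_1,|I|+1}(p,b_I)\,G_{g_2,|J|+1}(q,b_J)\Bigr].
\end{multline*}
Fix a side of the $a$-gon and glue it to its partner first. If the partner is one of the $b_j$ sides of the $j$th polygon, the two polygons merge into an $(a+b_j-2)$-gon. Otherwise the $a$-gon becomes a cylinder with $p$ sides at one end and $q$ at the other, an end with no sides being a point. Cut the cylinder along its middle circle and cap the cuts with discs to obtain a $p$-gon and a $q$-gon. This either lowers the genus of the glued surface by one, or splits it into two surfaces whose genera add up to $g$. For each choice of partner, pairings of the remaining sides are the same as pairings of the sides of the new collection of polygons. This proves the claim.

Multiply by $x^{-a}\prod_j x_j^{-b_j-1}$ and sum over $a>0$ and $b_j>0$. For $g=n=0$ the result is $xW^0_1-1=(W^0_1)^2$, so $W^0_1=z$. For $(g,n+1)$ stable the left side becomes $xW^g_{n+1}$. On the right, $b_jG_{g,n}(a+b_j-2,b_{S\setminus j})$ is the coefficient of $x^{-a}\prod_i x_i^{-b_i-1}$ in $W^g_n(x,x_{S\setminus j})/(x-x_j)^2$. The bracket gives the first two terms of (\ref{eq:Q}), which contain only negative powers of $x$, together with the two omitted products. Hence $xW^g_{n+1}=[Q]_-+2zW^g_{n+1}$, and $x-2z=1/z-z$.
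\end{proof}

The second lemma says that passing from $1/x$ to $z$ prunes a map. The idea goes back to \cite{HZ} for $n=1$. For general $n$ see \cite[Theorem~1]{ACNP}, and also \cite{DN,DMSS}.

\begin{lemma} \label{th:prune}
For $(g,n)\neq(0,1)$ we have $\Omega^g_n=(-1)^nW^g_n\,dx_1\cdots dx_n$.
\end{lemma}

\begin{proof}
A map of this type is not a tree. Repeatedly deleting vertices of valence $1$, with their edges, therefore leaves a well-defined pruned map $\Gamma$ of the same type. The original map is $\Gamma$ with a rooted plane tree, possibly without edges, planted in each corner. Isomorphisms of maps are isomorphisms of their pruned maps that match the trees. So the weighted count of maps that prune to $\Gamma$ is the count of choices of trees divided by $|\Aut\Gamma|$.

There are $G_{0,1}(2m)$ rooted plane trees with $m$ edges, and each adds $2m$ to the perimeter. Give each side in the $i$th face the weight $1/x_i$. Then a side of $\Gamma$ in that face, together with the corner that follows it, contributes $\sum_mG_{0,1}(2m)x_i^{-2m-1}=z_i$. Thus
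\[ \sum_{b_i>0}M_{g,n}(b_1,\dots,b_n)\prod_ix_i^{-b_i}=F^{(g)}_n(z_1,\dots,z_n). \]
Apply $d_1\cdots d_n$ and use (\ref{eq:GM}).
\end{proof}

The pruned maps of type $(0,2)$ are the cycles, and the cycle of length $\ell$ has $\ell$ automorphisms. Hence $F^{(0)}_2=-\log(1-z_1z_2)$ and $\Omega^0_2=dz_1dz_2/(1-z_1z_2)^2$. This gives
\begin{equation} \label{eq:02}
\omega^0_2(1/z_1,z_2)=-\Omega^0_2(z_1,z_2),\qquad \omega^0_2(z_1,z_2)=\Omega^0_2(z_1,z_2)+\frac{dx_1dx_2}{(x_1-x_2)^2}.
\end{equation}
The first identity is a substitution. The second is $d_1d_2\log$ of the factorisation $x_2-x_1=(z_1-z_2)(1-z_1z_2)/(z_1z_2)$.

\begin{lemma} \label{th:kernel}
The recursion kernel is
\begin{equation} \label{eq:K}
K(z_0,z)=\frac{1}{2(x-x_0)\,dx}\,\frac{dz_0}{z_0}.
\end{equation}
Each stable $\omega^g_n$ is a finite sum of products $\eta_1(z_1)\cdots\eta_n(z_n)$ of rational $1$-forms with poles only at $\pm1$, and it changes sign under $z_1\mapsto1/z_1$.
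\end{lemma}

\begin{proof}
Equation (\ref{eq:K}) follows from
\[ \int_{1/z}^z\frac{dw}{(z_0-w)^2}=\frac{z-1/z}{(z_0-z)(z_0-1/z)}=\frac{z-1/z}{z_0(x_0-x)}. \]
So the Laurent coefficients of $K$ at $z=\pm1$ are linear combinations of the forms
\begin{equation} \label{eq:basis}
\frac{1}{(x_0\mp2)^k}\,\frac{dz_0}{z_0}=\frac{z_0^{k-1}dz_0}{(1\mp z_0)^{2k}},\qquad k\geq1,
\end{equation}
which have poles only at $\pm1$ and change sign under $z_0\mapsto1/z_0$. The coefficients of $\omega^0_2(z,z_j)$ and $\omega^0_2(1/z,z_j)$ are combinations of $dz_j/(z_j\mp1)^k$ with $k\geq2$. A residue in (\ref{eq:EO}) involves finitely many coefficients, so the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $(g,n+1)$ be stable. By induction on $2g+n$, assume the theorem for the stable invariants that occur in $\Theta$. (There are none when $(g,n+1)$ is $(0,3)$ or $(1,1)$.) These invariants are symmetric because the counts $N$ are. By Lemma~\ref{th:kernel} they therefore change sign when any one variable is inverted.

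Take $z$ and the $z_j$ in the punctured unit disc. By the previous paragraph and (\ref{eq:02}), each factor $\omega$ of $\Theta$ that contains $1/z$ equals $-\Omega$, with $z$ in place of $1/z$. Each other factor equals $\Omega$, except that $\omega^0_2(z,z_j)$ has the extra term $dx\,dx_j/(x-x_j)^2$. Lemma~\ref{th:prune} now gives
\begin{equation} \label{eq:ThetaQ}
\Theta=(-1)^{n+1}Q(x)\,dx^2\,dx_S,
\end{equation}
with the extra terms producing the last sum in (\ref{eq:Q}).

Fix $R>2$, and fix $z_0,\dots,z_n$ so close to $0$ that $|x_i|>R$ for all $i$. The $\Omega$ just used are holomorphic on the unit polydisc, so the series $W$ in (\ref{eq:Q}) converge when their arguments have modulus greater than $2$. Hence the series $Q$ converges absolutely on the circle $|x|=R$. Moreover $\Theta$ is rational in $z$ and invariant under $z\mapsto1/z$, since its first term is symmetric and the terms of its sum are permuted. So (\ref{eq:ThetaQ}) extends $Q$ to a rational function of $x$. By Lemma~\ref{th:kernel} its finite poles lie among $\pm2$ and the $x_j$, and only $\pm2$ are inside the circle.

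Substitute (\ref{eq:K}) and (\ref{eq:ThetaQ}) into (\ref{eq:EO}). Since $x$ has local degree two at $z=\pm1$, a residue there is twice the residue at $x=\pm2$. Therefore
\begin{align*}
\omega^g_{n+1}(z_0,z_S)&=(-1)^n\,\frac{dz_0}{z_0}\,dx_S\cdot\frac{1}{2\pi i}\oint_{|x|=R}\frac{Q(x)\,dx}{x_0-x}\\
&=(-1)^n\,\frac{dz_0}{z_0}\,dx_S\cdot[Q]_-(x_0)\\
&=(-1)^{n+1}\,W^g_{n+1}(x_0,x_S)\,dx_0\,dx_S.
\end{align*}
The second equality uses $1/(x_0-x)=\sum_{k\geq0}x^kx_0^{-k-1}$. The third uses Lemma~\ref{th:tutte} and $(1/z_0-z_0)\,dz_0/z_0=-dx_0$. By Lemma~\ref{th:prune} the last line is $\Omega^g_{n+1}$.
\end{proof}

\noindent\emph{Remark.} Quasi-polynomiality, an input to the proof in \cite{NorStr}, is now a consequence. In its first variable, and so by symmetry in every variable, a stable $\Omega^g_n$ lies in the span of the forms (\ref{eq:basis}). The coefficient of $b\,z_0^{b-1}dz_0$ in (\ref{eq:basis}) is
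\[ \frac{(\pm1)^{b-k}}{b}\binom{b+k-1}{2k-1}=\frac{(\pm1)^{b-k}}{(2k-1)!}\prod_{i=1}^{k-1}(b^2-i^2). \]
Hence $N_{g,n}$ is a polynomial in $b_1^2,\dots,b_n^2$ on each coset of $2\bz^n$. We do not use this below.

\section{Evaluation at $z=\infty$} \label{sec:eval}

Only the case $n=1$ of Theorem~\ref{th:main} is needed now. We show that both sides of Theorem~\ref{th:symp} equal $F^{(g)}_1(\infty)/(2g-2)$.

\begin{proof}[Proof of Theorem~\ref{th:symp}]
Write $f=F^{(g)}_1$. In a fatgraph with one face, an edge of length $\ell$ contributes $2\ell$ to the perimeter. Summing over the length of each edge gives
\begin{equation} \label{eq:f}
f(z)=\sum_{\Gamma\in\fat_{g,1}}\frac{1}{|\Aut\Gamma|}\left(\frac{z^2}{1-z^2}\right)^{E(\Gamma)}.
\end{equation}
So $f$ is rational with poles only at $\pm1$, and by (\ref{eq:chi})
\[ f(\infty)=-\chi(\modm_{g,1})=(2g-2)\chi(\modm_g). \]
Euler's formula gives $E(\Gamma)\geq2g$, so $f=O(z^{4g})$ at $0$. By Theorem~\ref{th:main}, $df=\omega^g_1$, which changes sign under $z\mapsto1/z$. Thus $f(z)+f(1/z)$ is constant, and $f=f(\infty)+O(z^{-4g})$ at $\infty$. The form $f\,d\Phi$ has poles only at $\pm1$ and $\infty$. Integrating (\ref{eq:Fg}) by parts and applying the residue theorem, we get
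\[ (2g-2)F^{(g)}=-\sum_{\alpha=\pm1}\Res_{z=\alpha}f\,d\Phi=\Res_{z=\infty}f(z)\left(z-\frac1z\right)dz=f(\infty). \qedhere \]
\end{proof}

\noindent\emph{Remark.} The sum (\ref{eq:f}) and its value at $\infty$ appear in \cite{NorCou} and \cite{MP}. The integration by parts is the one used for the dilaton equation in \cite{NorStr}. Joining the two directly avoids evaluating $N_{g,1}(b)$ at $b=0$.

\section{Examples} \label{sec:ex}

Put $u=z^2/(1-z^2)$, so that $z=\infty$ corresponds to $u=-1$.

For $\omega^1_1$ we have $Q=W^0_2(x,x)=(x^2-4)^{-2}$. There is nothing to truncate, and
\[ \omega^1_1=\frac{1}{(x^2-4)^2}\,\frac{dz}{z}=\frac{z^3\,dz}{(1-z^2)^4}=d\left(\frac{u^2}{4}+\frac{u^3}{6}\right). \]
The two terms are the two fatgraphs of type $(1,1)$, with $4$ and $6$ automorphisms. At $u=-1$ they add up to $1/12=-\chi(\modm_{1,1})$.

In genus $2$, the invariant listed in \cite{NorStr} is
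\[ \omega^2_1=\frac{21z^7(1+3z^2+z^4)}{(1-z^2)^{10}}\,dz=\frac{21}{2}\,u^3(1+u)^3(1+5u+5u^2)\,du. \]
Its primitive (\ref{eq:f}) is
\[ f=\frac{21}{8}u^4+\frac{84}{5}u^5+\frac{161}{4}u^6+\frac{93}{2}u^7+\frac{105}{4}u^8+\frac{35}{6}u^9, \]
whose coefficients agree with the weighted counts of fatgraphs in \cite{NorCou}. At $u=-1$ we find $f=-1/120$, so $F^{(2)}=-1/240=\chi(\modm_2)$.

\begin{thebibliography}{99}

\bibitem{ACKM} J. Ambj{\o}rn, L. Chekhov, C. F. Kristjansen and Yu. Makeenko, \emph{Matrix model calculations beyond the spherical limit}, Nuclear Phys. B \textbf{404} (1993), 127--172.

\bibitem{ACNP} J. E. Andersen, L. O. Chekhov, P. Norbury and R. C. Penner, \emph{Models of discretized moduli spaces, cohomological field theories, and Gaussian means}, arXiv:1501.05867.

\bibitem{BGM} G. Borot, A. Giacchetto and L. Merkens, \emph{A bijective topological recursion for maps}, arXiv:2608.00117.

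\bibitem{CMS} K. M. Chapman, M. Mulase and B. Safnuk, \emph{The Kontsevich constants for the volume of the moduli of curves and topological recursion}, arXiv:1009.2055.

\bibitem{DN} N. Do and P. Norbury, \emph{Pruned Hurwitz numbers}, arXiv:1312.7516.

\bibitem{DMSS} O. Dumitrescu, M. Mulase, B. Safnuk and A. Sorkin, \emph{The spectral curve of the Eynard-Orantin recursion via the Laplace transform}, arXiv:1202.1159.

\bibitem{Eyn} B. Eynard, \emph{Topological expansion for the 1-Hermitian matrix model correlation functions}, J. High Energy Phys. 2004, no.~11, 031.

\bibitem{EynBook} B. Eynard, \emph{Counting surfaces}, Progress in Mathematical Physics \textbf{70}, Birkh\"auser, 2016.

\bibitem{EO} B. Eynard and N. Orantin, \emph{Invariants of algebraic curves and topological expansion}, Commun. Number Theory Phys. \textbf{1} (2007), 347--452.

\bibitem{Har} J. Harer, \emph{The virtual cohomological dimension of the mapping class group of an orientable surface}, Invent. Math. \textbf{84} (1986), 157--176.

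\bibitem{HZ} J. Harer and D. Zagier, \emph{The Euler characteristic of the moduli space of curves}, Invent. Math. \textbf{85} (1986), 457--485.

\bibitem{Hoc} A. Hock, \emph{Symplectic (non-)invariance of the free energy in topological recursion}, arXiv:2502.18115.

\bibitem{IKT} K. Iwaki, T. Koike and Y. Takei, \emph{Voros coefficients for the hypergeometric differential equations and Eynard-Orantin's topological recursion, Part I: for the Weber equation}, arXiv:1805.10945.

\bibitem{MP} M. Mulase and M. Penkava, \emph{Topological recursion for the Poincar\'e polynomial of the combinatorial moduli space of curves}, arXiv:1009.2135.

\bibitem{NorCou} P. Norbury, \emph{Counting lattice points in the moduli space of curves}, arXiv:0801.4590.

\bibitem{NorStr} P. Norbury, \emph{String and dilaton equations for counting lattice points in the moduli space of curves}, arXiv:0905.4141.

\bibitem{Pen} R. C. Penner, \emph{Perturbative series and the moduli space of Riemann surfaces}, J. Differential Geom. \textbf{27} (1988), 35--53.

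\bibitem{Tut} W. T. Tutte, \emph{A census of slicings}, Canad. J. Math. \textbf{14} (1962), 708--722.

\bibitem{WL} T. R. S. Walsh and A. B. Lehman, \emph{Counting rooted maps by genus I}, J. Combin. Theory Ser. B \textbf{13} (1972), 192--218.

\end{thebibliography}

\end{document}
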